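\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,booktabs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\bvb}{\textup{BVASS}$_{\mathrm b}$}
\newcommand{\FOv}{\mathrm{FO}^2({\downarrow},{\downarrow^+},{\sim})}
\newcommand{\FOf}{\mathrm{FO}^2({<},{+1},{\sim})}
\newcommand{\Ack}{\textup{\textsc{Ackermann}}}
\newcommand{\HAck}{\textup{\textsc{HAck}}}
\newcommand{\inc}{{+}{+}}
\newcommand{\dec}{{-}{-}}
\newcommand{\add}{\mathrel{{+}{=}}}
\newcommand{\sub}{\mathrel{{-}{=}}}
\newcommand{\test}{\mathsf{test}}
\newcommand{\move}{\mathsf{move}}
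\newcommand{\refill}{\mathsf{refill}}
\newcommand{\rep}{\mathsf{repeat}\,}

\begin{document}
\title[Hyper-Ackermannian Lower Bounds for Data Trees]{Hyper-Ackermannian
Lower Bounds for Two-Variable Logic on Data Trees and Extended Branching VASS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Satisfiability in two-variable first-order logic with data equality is
\Ack-complete over finite data words. Over finite data trees, no better
lower bound was known. We prove that trees are strictly harder: the
problem is hard for hyper-Ackermannian time, and thus not
multiply-recursive, even when child and descendant are the only
navigation predicates. The same bound holds for reachability in extended
branching vector addition systems, which is $\mathbf F_{\omega^d}$-hard
in dimension $3d+15$.

\smallskip\noindent\textsc{Key Words.} Two-variable logic, data trees,
vector addition systems, fast-growing complexity.
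\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}

Two-variable logic with a predicate for equality of data values was
proposed as a basis for reasoning about XML documents. Much of what is
known about its satisfiability problem comes from translations to and
from counter systems:
\begin{itemize}
\item over data words, Boja\'nczyk, David, Muscholl, Schwentick, and
  Segoufin~\cite{BDMSS11} proved it equivalent to reachability in vector
  addition systems with states (VASS), which is now known to be
  \Ack-complete \cite{LS19,CO21,Ler21};
\item over data trees, Boja\'nczyk, Muscholl, Schwentick, and
  Segoufin~\cite{BMSS09} decided the fragment with successor predicates
  only, and left the full logic open after reducing reachability in
  branching VASS (BVASS) to it;
\item that reduction gave the first non-elementary lower bound, when
  Lazi\'c and Schmitz~\cite{LS15} proved BVASS reachability
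  \textsc{Tower}-hard; and
\item Jacquemard, Segoufin, and Dimino~\cite{JSD16} identified the exact
  counterpart of the logic over trees, namely \emph{extended} BVASS
  (EBVASS).
\end{itemize}
These results leave open whether trees are any harder than words. To our
knowledge, the best published lower bound over trees is the Ackermannian
one inherited from words. We show that trees are much harder.

\subsection{Branching VASS with Budgets}
A counter system can branch by \emph{splitting} its counters between two
threads, as in BVASS, or by \emph{copying} them, as in alternating VASS.
In Section~\ref{sec-model} we let a single rule do both. The
\emph{linear} counters are split and must be empty at the leaves. The
\emph{budgets} are copied and only have to remain non-negative. We prove
in Section~\ref{sec-lowb} that reachability in this model is hard for
$\HAck=\mathbf F_{\omega^\omega}$.

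The proof starts from the idea behind the lower bound of Lazi\'c and
Schmitz~\cite{LS15}: a thread that needs an arithmetical fact about its
counters splits off a side thread to certify it, and carries on as if
the fact were true. Their side threads certify that a counter is at
least a tower of exponentials, and run a fixed hierarchy of smaller
systems. Ours certify a product $r=2bm$. By the technique of
Czerwi\'nski, Lasota, Lazi\'c, Leroux, and Mazowiecki~\cite{CLLLM19},
such a product pays for $b$ zero tests on counters whose sum is~$m$.

What is new is that these tests can be \emph{duplicated}. If $r$ and $m$
are split in the same proportion while $b$ is copied, then each of the
two threads can perform $b$ tests. A side thread can therefore run the
same system as its parent, with nearly the same resources, and the
number that it certifies becomes a new budget of the parent. With $d+1$
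budgets, this amounts to a nested recursion on $d+1$ variables.

\subsection{Satisfiability over Data Trees}
Budgets are easy to express with data values, as we show in
Section~\ref{sec-rel}. This has the following consequences.
\begin{description}
\item[Two-variable logic] Satisfiability over finite data trees is
  \HAck-hard, even without sibling predicates. It has no
  multiply-recursive algorithm, and no multiply-recursive reduction to
  the same problem over words.
\item[EBVASS] Reachability is \HAck-hard, and $\mathbf F_{\omega^d}$-hard
  in dimension $3d+15$. By contrast, VASS reachability is
  primitive-recursive in every fixed dimension~\cite{LS19}.
\end{description}
These are lower bounds only. We prove no upper bound for either problem,
so their exact complexity is not determined here.

\section{Two-Variable Logic on Data Trees}\label{sec-logic}

\subsection{Data Trees}
A \emph{data tree} over a finite alphabet $\Sigma$ is a finite, unranked,
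ordered tree in which each node carries one label from $\Sigma$ and one
\emph{datum} from an infinite set. We write $x\downarrow y$ if $y$ is a
child of $x$, $x\downarrow^+y$ if $y$ is a proper descendant of $x$, and
$x\sim y$ if $x$ and $y$ carry the same datum.

\subsection{The Logic and Its Vertical Fragment}
The logic $\FOf$ consists of the first-order sentences that use two
variables, equality, a unary predicate for each label, the predicates
$\downarrow$, $\downarrow^+$, and $\sim$, and predicates for the next
sibling and following sibling relations. Its \emph{vertical} fragment
$\FOv$ omits the two sibling predicates. The \emph{satisfiability}
problem asks whether a given sentence holds in some data tree.

\section{Branching VASS with Budgets}\label{sec-model}

\subsection{Definitions}

\subsubsection{Syntax}
A \emph{branching VASS with budgets} (\bvb) is a tuple
$\A=\langle Q,L,B,T_u,T_s,q_r,q_\ell\rangle$. Here $Q$ is a finite set of
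states, with a root state $q_r$ and a leaf state $q_\ell$, and $L$ and
$B$ are disjoint finite sets of \emph{linear counters} and
\emph{budgets}. The finite set $T_u$ contains \emph{unary} rules
$q\xrightarrow{\bar u}q_1$ with $\bar u\in\mathbb Z^{L\cup B}$, and $T_s$
contains \emph{split} rules $q\to q_1+q_2$. Integers are written in
unary.

\subsubsection{Deduction Semantics}
A \emph{configuration} is a pair $(q,\bar v)$ of a state and a
\emph{valuation} $\bar v\in\N^{L\cup B}$. Deduction trees grow from the
root downwards by
\[
  \frac{q,\bar v}{q_1,\bar v+\bar u}\ \text{unary}
  \qquad\qquad
  \frac{q,\bar v}{q_1,\bar v_1\quad q_2,\bar v_2}\ \text{split}
\]
for rules $q\xrightarrow{\bar u}q_1$ and $q\to q_1+q_2$ respectively,
where a split must satisfy
\[
  \bar v_1+\bar v_2=\bar v\ \text{ on }L,
  \qquad
  \bar v_1=\bar v_2=\bar v\ \text{ on }B.
\]
A \emph{witness} for a configuration is a finite deduction tree with that
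configuration at its root, in which every leaf has state $q_\ell$ and
value zero in all linear counters. The \emph{reachability} problem asks
whether $(q_r,\bar 0)$ has a witness.

\subsubsection{Example}
Take one linear counter $c$, one budget $b$, a rule from $q$ to $q'$ that
decrements $b$, a rule from $q$ to $q_\ell$ that decrements $c$, and the
split rule $q'\to q+q$. A witness from state $q$ with $c=m$ and $b=n$ has
exactly $m$ leaves and at most $n$ splits on each branch. One exists if
and only if $1\le m\le 2^n$.

\subsection{Related Models}\label{sub-related}

\subsubsection{Branching and Alternating VASS}
When $B=\emptyset$ we obtain BVASS, whose reachability problem was
recently shown decidable by Bizi\`ere, Leroux, and Sutre~\cite{BLS26}.
When $L=\emptyset$ we obtain state reachability in alternating VASS. The
alternating branching VASS of~\cite{LS15} also combine splitting and
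copying, but each of their rules treats all the counters alike. Their
reachability problem is undecidable, and becomes \textsc{Tower}-complete
when losses are allowed.

\subsubsection{Extended BVASS}
An EBVASS~\cite{JSD16} is a BVASS with a finite set of \emph{constraints}
$u_1\ominus u_2\to u_3$, where the $u_i$ are counters. At each split, a
natural number is chosen for each constraint. It is subtracted from $u_1$
in the first child and from $u_2$ in the second, and both valuations must
stay non-negative. The valuation of the parent is the sum of what
remains, with the chosen number added to $u_3$ for each constraint. The
original definition reads runs from the leaves up and uses unit updates,
which makes no difference to reachability. The model also captures
observational equivalence in a fragment of ML~\cite{CMO17}.

\subsection{Computational Complexity}

\subsubsection{Fast-Growing Classes}
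We follow Schmitz~\cite{Sch16}. For ordinals up to $\omega^\omega$, let
\[
  F_0(n)=n+1,\qquad F_{\alpha+1}(n)=F_\alpha^{n+1}(n),\qquad
  F_\lambda(n)=F_{\lambda(n)}(n),
\]
where the superscript denotes iteration, and for limit ordinals in Cantor
normal form $(\gamma+\omega^{k+1})(n)=\gamma+\omega^k\cdot(n+1)$ and
$\omega^\omega(n)=\omega^{n+1}$. For $\alpha\ge\omega$, the class
$\mathscr F_{<\alpha}$ consists of the functions computable in time
bounded by a fixed iterate of some $F_\beta$ with $\beta<\alpha$. Thus
$\mathscr F_{<\omega}$ is the class of primitive-recursive functions, and
$\mathscr F_{<\omega^\omega}$ that of multiply-recursive functions. Let
\[
  \mathbf F_\alpha=\bigcup_{p\in\mathscr F_{<\alpha}}
  \text{\textsc{DTime}}\big(F_\alpha(p(n))\big),
  \qquad \Ack=\mathbf F_\omega,\qquad \HAck=\mathbf F_{\omega^\omega}.
\]
Hardness for $\mathbf F_\alpha$ refers to many-one reductions in
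$\mathscr F_{<\alpha}$.

\begin{fact}[\cite{Sch16}]\label{fc-classes}
Let $\omega\le\alpha\le\omega^\omega$. The class $\mathbf F_\alpha$ is the
same for one-tape and for multi-tape Turing machines, and no
$\mathbf F_\alpha$-hard problem has its characteristic function in
$\mathscr F_{<\alpha}$.
\end{fact}

\subsubsection{\texorpdfstring{\bvb}{BVASSb} Complexity}
Our main technical result is:

\begin{theorem}\label{th-main}
Reachability in \bvb\ is \HAck-hard. For each fixed $d\ge1$, it is
$\mathbf F_{\omega^d}$-hard with $2d+14$ linear counters and $d+1$
budgets.
\end{theorem}

\noindent The proof occupies Section~\ref{sec-lowb}.

\section{Relationships Between Budgets, Logic, and EBVASS}\label{sec-rel}

\subsection{From \texorpdfstring{\bvb}{BVASSb} to Two-Variable Logic}
We encode linear counters as in~\cite{BMSS09}, by using data to match
increments with decrements. For a budget, we require decrements to have
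distinct data only when they lie on the same branch. A counting argument
replaces the sibling predicates.

\begin{proposition}\label{prop-fo}
There is a polynomial time reduction from \bvb\ reachability to $\FOv$
satisfiability.
\end{proposition}
\begin{proof}
After adding intermediate states, we may assume that every unary rule
increments one counter, decrements one counter, or has no effect, and
that the two target states of every split rule differ. Let
$\Sigma=T_u\cup T_s\cup\{\mathsf{root},\mathsf{leaf}\}$. The
\emph{source} of a node labelled by a rule is the state on the left of
that rule, and the source of a $\mathsf{leaf}$ node is $q_\ell$. The
sentence states the following.
\begin{enumerate}
\item The root is the only node labelled $\mathsf{root}$, and it has a
  child with source $q_r$. A node labelled by a rule has, for each target
  state of the rule, a child with that source. The $\mathsf{leaf}$ nodes
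  have no children.
\item Distinct $\mathsf{leaf}$ nodes have distinct data. Each of them
  shares its datum with the root or with a node labelled by a split rule.
\item For each linear counter $c$, distinct increments of $c$ have
  distinct data, and so do distinct decrements of $c$. Each decrement of
  $c$ has an ancestor with the same datum that increments $c$. Each
  increment of $c$ has a descendant with the same datum that
  decrements~$c$.
\item For each budget $b$, each decrement $x$ of $b$ satisfies
  \[
    \exists y\,\big(y\downarrow^+x\wedge y\sim x\wedge\mathrm{inc}_b(y)\big)
    \wedge
    \neg\exists y\,\big(y\downarrow^+x\wedge y\sim x\wedge\mathrm{dec}_b(y)\big),
  \]
  where $\mathrm{inc}_b$ and $\mathrm{dec}_b$ are the disjunctions of the
  labels that increment and decrement $b$.
\end{enumerate}
These conditions form an $\FOv$ sentence of polynomial size.

Suppose that $(q_r,\bar0)$ has a witness. Label each inner node by the
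rule applied there and each leaf by $\mathsf{leaf}$, and add a
$\mathsf{root}$ node on top. There is one more leaf than there are
splits, so we can satisfy~(2) with data that are used nowhere else. Next,
view each counter as a set of tokens. An increment creates a token and
gives it a fresh datum, which is also the datum of the node. A decrement
removes some token and takes its datum. A split distributes the tokens of
the linear counters as the witness prescribes, and copies those of the
budgets. Every linear token is then removed exactly once, and every
budget token at most once on each branch. Hence~(3) and~(4) hold.

Conversely, take a model with $\sigma$ split nodes. By~(1), its leaves
are exactly the $\mathsf{leaf}$ nodes, and by~(2) there are at most
$\sigma+1$ of them. The number of leaves of any tree is
$1+\sum_\nu(\deg\nu-1)$, where $\nu$ ranges over the inner nodes and
$\deg\nu$ counts children. Since split nodes have at least two children,
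they have exactly two, and all other inner nodes have exactly one. So the
tree below the root has the shape and the states of a deduction tree.

It remains to give a valuation to each node $\nu$ of that tree. By~(3),
the increments and decrements of a linear counter $c$ are matched in
pairs. Let the value of $c$ be the number of pairs whose increment is a
proper ancestor of $\nu$ and whose decrement is $\nu$ or a descendant of
$\nu$. This number is zero at the top node and at the leaves, is additive
at splits, and follows the unary rules. Let the value of a budget $b$ be
the number of its increments minus the number of its decrements among the
proper ancestors of $\nu$. By~(4), these decrements have distinct data,
each of which occurs at one of these increments. The value is therefore
non-negative, and we have a witness.
\end{proof}

\subsection{From \texorpdfstring{\bvb}{BVASSb} to EBVASS}

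\begin{proposition}\label{prop-ebvass}
There is a polynomial time reduction from \bvb\ reachability to EBVASS
reachability that preserves the total number of counters.
\end{proposition}
\begin{proof}
Add a new leaf state, entered from $q_\ell$, at which budgets can be
decremented freely. Turn each budget $b$ into an ordinary counter with
the constraint $b\ominus b\to b$. If the children of a split have values
$n_1$ and $n_2$ in $b$, the parent may now have any value between
$\max(n_1,n_2)$ and $n_1+n_2$.

Copying is one of these possibilities, so a \bvb\ witness yields an
EBVASS witness once its budgets are emptied at the leaves. Conversely,
take an EBVASS witness, remove the nodes with the new state, and
recompute the budgets from the root, copying them at splits. No child of
a split had a larger value than its parent, so the new values are at
least the old ones. They are thus non-negative.
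\end{proof}

\section{\texorpdfstring{\HAck}{HAck} Lower Bounds}\label{sec-lowb}

We simulate Minsky machines, and pay for their zero tests out of $d+1$
stocks, one for each \emph{level} $0,\dots,d$. A test at one level can
inspect the stocks of the lower levels, as in the Ackermannian lower
bounds for VASS~\cite{CO21,Las22}. A few tests at level $j$ allow the
stock of level $j-1$ to be replaced by a guessed one, which a side thread
must certify. The side thread relies on the same mechanism for its own
tests, and the soundness proof has to show that this is not circular.

A \emph{Minsky machine} $\M$ has finitely many states, including $q_0$
and $q_H$, four counters $C=\{c_1,c_2,c_3,c_4\}$, and rules that
increment a counter, decrement a positive counter, or test a counter for
zero. A configuration $(q,\bar c)$ \emph{accepts} if some computation
leads from it to $q_H$. It \emph{accepts with $N$ tests} if some such
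computation applies at most $N$ zero test rules. We write $|\bar c|$ for
the sum of the entries of a vector.

\begin{proposition}\label{prop-sim}
Given $\M$ and $d,n\ge1$ in unary, one can construct in polynomial time a
\bvb\ $\A$ with $2d+14$ linear counters and $d+1$ budgets such that:
\begin{enumerate}
\item if $(q_r,\bar0)$ has a witness in $\A$, then $(q_0,\bar0)$ accepts;
\item if $(q_0,\bar0)$ accepts with $8F_{\omega^d}(n)$ tests, then
  $(q_r,\bar0)$ has a witness in $\A$.
\end{enumerate}
\end{proposition}

\subsection{Checking Products}
Let $K=2d+18$. We add to $\M$ the following program, on fresh states and
with initial state $q_\times$:
\[
\begin{array}{l}
\textbf{while }c_1>0\textbf{ do}\\
\quad \dec c_1;\\
\quad \textbf{while }c_2>0\textbf{ do }(\dec c_2;\ \inc c_4;\ c_3\sub2K);\\
\quad \textbf{while }c_4>0\textbf{ do }(\dec c_4;\ \inc c_2)\\
\text{test }c_3\text{ for zero};\ \textbf{goto }q_H.
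\end{array}
\]
Each loop body starts with the decrement of its guard, so a zero test is
needed only to leave a loop. Hence
\begin{equation}\label{eq-check}
  \big(q_\times,(\tau,\mu,\eta,0)\big)\text{ accepts}
  \quad\text{iff}\quad \eta=2K\tau\mu,
\end{equation}
and in that case it accepts with $2\tau+2$ tests. From now on $\M$
denotes the extended machine. Its computations from $q_0$ are unchanged.

\subsection{Zero Tests}
The linear counters of $\A$ are:
\begin{itemize}
\item twelve \emph{work} counters, namely those of $C$, a \emph{pool}
  $f$, and seven \emph{auxiliary} counters $z,t,x,y,t',x',y'$;
\item for each level $0\le k\le d$, a \emph{reservoir} $r_k$, and a
  counter $s_k$ that collects the tokens spent from $r_k$.
\end{itemize}
The budgets are $b_0,\dots,b_d$. Let $S_k$ consist of the work counters
and of all $r_i$ and $s_i$ with $i<k$. Writing the name of a counter for
its value, we define the \emph{mass} and the \emph{slack} of level $k$ by
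\[
  m_k=\sum_{u\in S_k}u,\qquad \delta_k=r_k-2b_km_k.
\]
A valuation is \emph{balanced} if $\delta_k=0$ for every $k$. Since a
split copies $b_k$ and divides $r_k$ and $m_k$, it satisfies
\begin{equation}\label{eq-add}
  \delta_k(\bar v)=\delta_k(\bar v_1)+\delta_k(\bar v_2).
\end{equation}

We describe $\A$ by programs. A list of updates in parentheses is one
unary rule, and $\mathsf{repeat}$ makes it a self-loop, which may be
taken any number of times. Every instruction has its own fresh states,
joined to the next by a rule with no effect, and ``for'' loops are
unrolled.

For $u\in S_k$, enumerate $S_k$ as $u_1,\dots,u_p$ with $u_1=u$. The
program $\test_k(u)$, adapted from \cite{CLLLM19,CO21,Las22}, is
\[
\begin{array}{l}
(\dec b_k);\\
\text{for }i=1,\dots,p-1:\quad
  \rep(\dec u_{i+1};\ \inc u_i;\ \dec r_k;\ \inc s_k);\\
\text{for }i=p-1,\dots,1:\quad
  \rep(\dec u_i;\ \inc u_{i+1};\ \dec r_k;\ \inc s_k).
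\end{array}
\]
It preserves $m_k$. We call an execution of it a \emph{test of level
$k$}, and say that the test is \emph{faithful} if it takes exactly $2m_k$
tokens from $r_k$.

\begin{lemma}\label{lem-test}\hfill
\begin{enumerate}
\item A test of level $k$ preserves $\delta_j$ for all $j>k$. It does not
  decrease $\delta_k$, and preserves $\delta_k$ if and only if it is
  faithful.
\item A faithful execution of $\test_k(u)$ starts with $u=0$, restores
  every counter of $S_k$, and preserves every slack.
\item If $u=0$, $b_k\ge1$, and $\delta_k=0$, then $\test_k(u)$ has a
  faithful execution.
\end{enumerate}
\end{lemma}
\begin{proof}
For $j>k$, the test moves tokens within $S_j$ and touches neither $r_j$
nor $b_j$, so it preserves $\delta_j$. In each of the two sweeps, every
loop decrements a counter that no earlier loop of that sweep has touched.
The first sweep thus makes at most $m_k-u$ iterations, where $u$ is the
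initial value, and the second at most $m_k$. If there are $N$ iterations
in total, then $\delta_k$ grows by $2m_k-N\ge0$. This proves~(1).

If $N=2m_k$, then $u=0$ and every loop empties its counter. The first
sweep shifts the value of each $u_{i+1}$ to $u_i$, and the second shifts
it back. For $j<k$ we have $S_j\cup\{r_j\}\subseteq S_k$, so $\delta_j$
is preserved too. This proves~(2). Under the hypotheses of~(3) we have
$r_k\ge2m_k$, so every loop can be run until its counter is empty, which
gives $N=2m_k$.
\end{proof}

For a work counter $u$, let $\test(u)$ choose any level $k$ and run
$\test_k(u)$. Let $\move(u,u')$ stand for
``$\rep(\dec u;\inc u');\ \test(u)$'', and $\move_j(u,u')$ for the same
program with $\test_j(u)$ at the end.

\subsection{The Simulating System}
The system $\A$ contains the states of $\M$ and the following parts.
\begin{description}
\item[Initialisation] From $q_r$, run
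  \[
    (b_d\add K(4n+1));\quad \rep(\inc f;\ r_d\add2K(4n+1));\quad
    \textbf{goto }q_0.
  \]
\item[Machine rules] An increment of $c$ becomes $(\dec f;\inc c)$, a
  decrement becomes $(\dec c;\inc f)$, and a zero test becomes
  $\test(c)$.
\item[Idle tests] At each state $q$ of $\M$, one may run $\test(z)$ and
  return to $q$.
\item[Refills] At each state $q$ of $\M$ and for each $1\le j\le d$, one
  may run the program $\refill_j$ of Figure~\ref{fig-refill}.
\item[Exit] A rule with no effect leads from $q_H$ to $q_\ell$. The only
  rules from $q_\ell$ are self-loops, one for each linear counter other
  than the reservoirs, which decrement that counter.
\end{description}

\begin{figure}[ht]
\[
\begin{array}{ll}
\multicolumn{2}{l}{\text{\emph{Preparation}}}\\
\text{P1} & \text{for }u\in\{t,x,y\}:\ \rep(f\sub2;\ \inc u;\ \inc u')\\
\text{P2} & \text{for }c\in C:\ \rep(\dec c;\ \inc z;\ \dec f;\ \inc x');\
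            \test(c);\ \move(z,c)\\
\text{P3} & \text{split into a side thread and a main thread}\\[.5em]
\multicolumn{2}{l}{\text{\emph{Side thread}}}\\
\text{S1} & \text{for }u\in C\cup\{t,x,y\}:\ \test(u)\\
\text{S2} & \move(t',c_1);\ \move(x',c_2);\ \move(y',c_3);\
            \textbf{goto }q_\times\\[.5em]
\multicolumn{2}{l}{\text{\emph{Main thread}}}\\
\text{M1} & \text{for }u\in\{t',x',y',f\}:\ \test(u)\\
\text{M2} & \text{run }\test(z)\text{ any number of times}\\
\text{M3} & \text{for }k<j:\ \test_j(r_k)\\
          & \text{pass through a state called a \emph{checkpoint of level} }j\\
\text{M4} & \text{for }k<j-1:\ \move_j(s_k,s_{j-1})\\
\text{M5} & \move_j(x,f);\ \move_j(y,r_{j-1})\\
\text{M6} & \rep(\dec t;\ \inc s_{j-1};\ b_{j-1}\add K);\ \test_j(t);\
            \textbf{goto }q
\end{array}
\]
\caption{\label{fig-refill}The program $\refill_j$ at state $q$.}
\end{figure}

A configuration of $\A$ is \emph{standard} if its state $q$ belongs to
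$\M$, its valuation is balanced, and its auxiliary counters are zero. It
\emph{represents} $(q,\bar c)$, where $\bar c$ lists the values of $C$.
The initialisation produces exactly the standard configurations that
represent $(q_0,\bar0)$ and have $b_d=K(4n+1)$, all other budgets zero,
and all $s_k$ zero. The value of $f$ is arbitrary.

\begin{lemma}\label{lem-refill}
Consider an execution of $\refill_j$ from a standard configuration
representing $(q,\bar c)$, in which all the tests of both threads are
faithful. Let $\tau,\xi,\eta$ be the numbers of iterations of the loops
for $t,x,y$ in \textup{P1}, and let $\mu=\xi+|\bar c|$. Then both threads
end with their auxiliary counters at zero, and:
\begin{enumerate}
\item the side thread reaches $q_\times$ with values $(\tau,\mu,\eta,0)$
  in $C$;
\item at the checkpoint, $r_k=0$ and $m_k\ge\mu$ for all $k<j$;
\item the main thread returns to $q$ with values $\bar c$ in $C$, with
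  $f=\xi$, and with
  \[
    \delta_k=-2\beta_k\mu\ \text{ for }k<j-1,\qquad
    \delta_{j-1}=\eta-2(\beta_{j-1}+K\tau)\mu,
  \]
  where $\beta_k$ is the value of $b_k$ at the checkpoint.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem-test}(2) throughout. Just before the split, $C$
holds $\bar c$, and we have $z=0$, $(t,x,y)=(\tau,\xi,\eta)$, and
$(t',x',y')=(\tau,\mu,\eta)$. By S1, the contents of $C$, $t$, $x$, and
$y$ go entirely to the main thread. By M1, those of $t'$, $x'$, $y'$, and
$f$ go entirely to the side thread. Now S2 gives~(1), and M3 gives~(2).

Lines M4--M6 use only tests of level $j$. They end with $f=\xi$,
$t=x=y=0$, and $r_k=s_k=0$ for $k<j-1$, so that $m_k=\mu$ for all $k<j$.
They also leave $r_{j-1}=\eta$, $b_{j-1}=\beta_{j-1}+K\tau$, and
$b_k=\beta_k$ for $k<j-1$. This gives~(3).
\end{proof}

\subsection{Soundness}

\begin{lemma}\label{lem-sound}
If a standard configuration representing $(q,\bar c)$ has a witness, then
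$(q,\bar c)$ accepts.
\end{lemma}
\begin{proof}
Let $\W$ be the witness. We regard each test in $\W$ as a single edge.
Call a node \emph{$k$-terminal} if its state is $q_\ell$ or a checkpoint
of level greater than $k$. Let $\W_k$ be obtained from $\W$ by deleting
the proper descendants of all $k$-terminal nodes. Then
$\W_0\subseteq\W_1\subseteq\dots\subseteq\W_d$, and all the leaves of
$\W_k$ are $k$-terminal.

\begin{claim}\label{cl-region}
For each $k$, we have $\delta_k=0$ at every node of $\W_k$, and every
test of level $k$ in $\W_k$ is faithful.
\end{claim}

We prove the claim by downward induction on $k$. Since
$\W_k\subseteq\W_j$ for $j>k$, all the tests of level greater than $k$ in
$\W_k$ are faithful.

First, $\delta_k$ does not decrease along any edge of $\W_k$ that is not
part of a split. For tests this follows from Lemma~\ref{lem-test}. Any
other such edge with an effect either moves tokens among work counters,
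or belongs to lines M4--M6 of some $\refill_j$ with $j\le k$. In both
cases it moves tokens within $S_k$ and changes neither $r_k$ nor $b_k$.

Second, $r_k=0$ at every leaf of $\W_k$, so that $\delta_k\le0$ there. If
the leaf has state $q_\ell$, this is because $r_k$ is zero at the leaves
of $\W$ and no rule from $q_\ell$ changes it. If the leaf is a checkpoint
of level $j>k$, it is because the tests of M3 just above it are faithful.

These two facts and~\eqref{eq-add} give $\delta_k\le0$ throughout $\W_k$,
by induction from the leaves. At the root, $\delta_k=0$. If $\delta_k=0$
at a node, then it is non-negative at an only child, and sums to zero
over the two children of a split. So $\delta_k=0$ throughout $\W_k$. By
Lemma~\ref{lem-test}(1), the tests of level $k$ in $\W_k$ are faithful,
which proves the claim.

In particular, every node of $\W_0$ is balanced and every test in $\W_0$
is faithful. We now prove the lemma by induction on the height of $\W$,
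according to the part of $\A$ used at the root. If it is the exit, then
$q=q_H$. If it is a machine rule or an idle test, then it lies in $\W_0$.
It leads to a standard configuration that represents a successor of
$(q,\bar c)$ or $(q,\bar c)$ itself, and the induction hypothesis
applies.

Suppose that it is $\refill_j$. The preparation, lines S1--S2, and lines
M1--M3 lie in $\W_0$. Lines M4--M6 lie in $\W_j$ and contain only tests
of level $j$. All these tests are therefore faithful, and
Lemma~\ref{lem-refill} applies.

The side thread reaches $q_\times$ within $\W_0$, hence in a standard
configuration. The induction hypothesis and~\eqref{eq-check} give
$\eta=2K\tau\mu$. The checkpoint also lies in $\W_0$ and is balanced, so
Lemma~\ref{lem-refill}(2) gives $\beta_k\mu=0$ for all $k<j$. By
Lemma~\ref{lem-refill}(3), the main thread returns to $q$ with
$\delta_k=0$ for all $k<j$. It does so within $\W_j$, so $\delta_k=0$ for
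$k\ge j$ by the claim. It has thus reached a standard configuration
representing $(q,\bar c)$, and the induction hypothesis applies again.
\end{proof}

This proves Proposition~\ref{prop-sim}(1).

\subsection{Completeness}
The mass $m_k$ depends only on reservoirs of levels below $k$. So, for
any values of the work counters, the counters $s_k$, and the budgets,
exactly one choice of reservoirs is balanced. For fixed budgets, this
choice depends linearly on the other values. In a balanced valuation, we
may therefore split the work counters and the $s_k$ in any way, and then
split the reservoirs so that both children are balanced.

We write vectors indexed by levels as $\bar a=(a_d,\dots,a_0)$, and
$\bar e_i$ for the unit vector of level $i$. A vector $\bar b$
\emph{suffices} for $(q,\bar c)$ with \emph{threshold} $f_0$ if there is
a witness for every standard configuration that represents $(q,\bar c)$
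and has $f\ge f_0$ and budgets at least $\bar b$. A vector $\bar a$
\emph{affords} $N$ if $K\bar a$ suffices, with some threshold, for each
configuration of $\M$ that accepts with $8N$ tests. This property is
preserved when $\bar a$ grows or $N$ decreases.

\begin{lemma}\label{lem-base}
Every vector $\bar a$ affords $|\bar a|$.
\end{lemma}
\begin{proof}
Take a computation to $q_H$ with at most $8|\bar a|\le K|\bar a|$ zero
tests, and use its length as the threshold. Simulate it, performing each
zero test faithfully at any level whose budget is positive. This is
possible by Lemma~\ref{lem-test}, and keeps the valuation balanced. At
$q_H$, spend the remaining budgets on faithful idle tests. The reservoirs
are then zero, and the exit empties the other linear counters.
\end{proof}

For $1\le j\le d$ and $a_j\ge1$, let
\[
  \bar a[j,\tau]=(a_d,\dots,a_{j+1},\ a_j-1,\ \tau,\ 0,\dots,0),
\]
where $\tau$ is at level $j-1$. In the next lemma, the vector $\bar a$
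serves twice, once in each thread.

\begin{lemma}\label{lem-step}
Let $1\le j\le d$, $a_j\ge1$, and $N\ge1$. If $\bar a$ affords $N$ and
$\bar a[j,3N]$ affords $N'$, then $\bar a+\bar e_i$ affords $N'$ for
every level $i$.
\end{lemma}
\begin{proof}
Let $(q,\bar c)$ accept with $8N'$ tests. Put $\tau=3N$, let $\xi$ be a
threshold with which $K\bar a[j,\tau]$ suffices for $(q,\bar c)$, and put
$\mu=\xi+|\bar c|$ and $\eta=2K\tau\mu$. By~\eqref{eq-check}, the
configuration $(q_\times,(\tau,\mu,\eta,0))$ accepts with $6N+2\le8N$
tests. So $K\bar a$ suffices for it, with some threshold $f_1$. We show
that $K(\bar a+\bar e_i)$ suffices for $(q,\bar c)$ with threshold
\[
  f_1+2(\tau+\xi+\eta)+|\bar c|.
\]

Run $\refill_j$ with $\tau,\xi,\eta$ iterations in P1, with all transfers
complete and all tests faithful. At the split, give $t',x',y',f$ to the
side thread, give the other work counters and the $s_k$ to the main
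thread, and keep both threads balanced. Perform the tests of P2, S1, S2,
and M1 at level $i$. There are $8+7+3=18$ of them on the side branch and
$8+4=12$ on the main branch. Both numbers are at most $K$, so both
threads keep budgets at least $K\bar a$. The side thread reaches a
standard configuration that represents $(q_\times,(\tau,\mu,\eta,0))$ and
has $f\ge f_1$. It therefore has a witness.

In M2, the main thread spends all of $b_0,\dots,b_{j-1}$. Its valuation
is still balanced, so $r_0,\dots,r_{j-1}$ are now zero. Lines M3--M6
contain $2j+2\le K$ tests of level $j$, and their other rules preserve
$\delta_k$ for all $k\ge j$. Since $b_j\ge Ka_j\ge K$ before M3, these
tests can all be performed faithfully. By Lemma~\ref{lem-refill}(3), with
$\beta_k=0$ for $k<j$, the lower slacks are also zero at the end. The
main thread thus returns to a standard configuration that represents
$(q,\bar c)$, with $f=\xi$ and budgets at least $K\bar a[j,\tau]$. It has
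a witness by the choice of $\xi$.
\end{proof}

As Leroux, Praveen, and Sutre~\cite{LPS14} do for pushdown systems, we
store an ordinal below $\omega^d$ as its vector of coefficients. For
$\alpha=\omega^{d-1}\cdot a_d+\dots+\omega^0\cdot a_1$, let
$\langle\alpha\rangle=(a_d,\dots,a_1,0)$.

\begin{lemma}\label{lem-growth}
For all $\alpha<\omega^d$, $h\ge1$, and $0\le i\le d$, the vector
$\langle\alpha\rangle+3h\bar e_i$ affords $F_\alpha(h)$.
\end{lemma}
\begin{proof}
We use induction on $\alpha$, for all $h$ and $i$ at once. The case
$\alpha=0$ follows from Lemma~\ref{lem-base}, since $3h\ge h+1$.

For a successor $\alpha+1$, we show by induction on $k$ that
\[
  \bar a_k=\langle\alpha+1\rangle+(h+k)\bar e_i
  \quad\text{affords}\quad F_\alpha^k(h).
\]
For $k=0$ this follows from Lemma~\ref{lem-base}. Suppose that
$\bar a_k$ affords $N=F_\alpha^k(h)$. We have
$\bar a_k[1,3N]\ge\langle\alpha\rangle+3N\bar e_0$, which affords
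$F_\alpha(N)$ by the hypothesis on $\alpha$. By Lemma~\ref{lem-step},
$\bar a_{k+1}$ affords $F_\alpha^{k+1}(h)$. The case $k=h+1$ is what we
need, since $2h+1\le3h$.

For a limit $\lambda$, let $j\ge2$ be the least level at which
$\langle\lambda\rangle$ is non-zero, so that
$\langle\lambda(h)\rangle=\langle\lambda\rangle[j,h+1]$. The vector
$\bar a=\langle\lambda\rangle+(3h-1)\bar e_i$ affords $2h$ by
Lemma~\ref{lem-base}. Since $6h\ge(h+1)+3h$, we have
\[
  \bar a[j,6h]\ge\langle\lambda(h)\rangle+3h\bar e_{j-1},
\]
which affords $F_{\lambda(h)}(h)=F_\lambda(h)$ by the induction
hypothesis. By Lemma~\ref{lem-step}, so does
$\bar a+\bar e_i=\langle\lambda\rangle+3h\bar e_i$.
\end{proof}

Take $\alpha=\omega^{d-1}\cdot(n+1)$, $h=n$, and $i=d$. Then
$(4n+1)\bar e_d$ affords $F_\alpha(n)=F_{\omega^d}(n)$. The
initialisation provides the budgets $K(4n+1)\bar e_d$ together with an
arbitrarily large pool. This proves Proposition~\ref{prop-sim}(2).

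\subsection{Hardness}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Let $\alpha$ be $\omega^\omega$, or $\omega^d$ for a fixed $d\ge1$. By
Fact~\ref{fc-classes}, any language in $\mathbf F_\alpha$ is decided by a
deterministic one-tape Turing machine in time $F_\alpha(p(|w|))$, for
some $p\ge1$ in $\mathscr F_{<\alpha}$.

Given an input $w$, let $\M$ simulate this machine in the usual way,
going to $q_H$ exactly when it accepts. The two halves of the tape are
numbers held in $c_1$ and $c_2$, and $w$ is loaded by a sequence of
increments. A step multiplies one number by the size of the tape alphabet
and divides the other. Each of these operations is a round trip through
$c_3$ and uses two zero tests. Let $n=p(|w|)$. If $w$ is in the language,
then $(q_0,\bar0)$ accepts with $4F_\alpha(n)$ tests. Otherwise it does
not accept at all.

When $\alpha=\omega^\omega$, put $d=n+1$. In both cases
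$F_\alpha(n)=F_{\omega^d}(n)$, so the system of
Proposition~\ref{prop-sim} has a witness for $(q_r,\bar0)$ if and only if
$w$ is in the language. Once $n$ is known, the construction takes time
elementary in $|w|+n$. The reduction is therefore in
$\mathscr F_{<\alpha}$.
\end{proof}

By Propositions~\ref{prop-fo} and~\ref{prop-ebvass}, we obtain:

\begin{corollary}\label{cor-fo}
Satisfiability of $\FOv$, and hence of $\FOf$, over finite data trees is
\HAck-hard.
\end{corollary}

\begin{corollary}\label{cor-ebvass}
EBVASS reachability is \HAck-hard. For each $d\ge1$, it is
$\mathbf F_{\omega^d}$-hard in dimension $3d+15$.
\end{corollary}

\begin{corollary}\label{cor-sep}
Satisfiability of $\FOv$ over finite data trees admits no
multiply-recursive
\begin{enumerate}
\item decision procedure,
\item bound on the size of a smallest model, or
\item many-one reduction to VASS reachability or to $\FOf$
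  satisfiability over finite data words.
\end{enumerate}
\end{corollary}
\begin{proof}
Part~(1) follows from Corollary~\ref{cor-fo} and Fact~\ref{fc-classes}. A
bound as in~(2) would give a multiply-recursive procedure, by enumerating
data trees up to renaming of data. So would a reduction as in~(3), since
both target problems are in \Ack\ \cite{LS19,BDMSS11}.
\end{proof}

\section{Concluding Remarks}

\begin{table}[ht]
\caption{\label{tab-concl}Satisfiability of $\FOf$ and reachability in
the corresponding counter systems.}
\centering
\begin{tabular}{lcc}
\toprule
 & Earlier bounds & This paper\\
\midrule
Data words, VASS & \Ack-complete & ---\\
BVASS & \Ack-hard, decidable & ---\\
Data trees, EBVASS & \Ack-hard & \HAck-hard\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab-concl} places our bounds among the earlier ones. The
separation of trees from words rests on one kind of constraint, which
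asks for data to be distinct along each branch but lets them repeat
across branches. On words it is an ordinary key constraint. On trees it
allows a supply of zero tests to be copied, and three budgets already
take the problem beyond \Ack.

Copying is essential to Lemma~\ref{lem-step}, so the argument gives no
new bound for plain BVASS. It also says nothing about decidability or
about a matching upper bound for the logic.

\end{document}
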